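\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{pro}{\sc Proposition}[section]
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{rem}{\sc Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\mc}{\mathcal}
\newcommand{\sT}{\mathsf T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[H\"ormander's theorem and its converse]{H\"ormander's theorem and its converse\\ for path-dependent SDE\MakeLowercase{s}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient H\"ormander-type condition for SDEs with arbitrary smooth dependence on the path and, more generally, for all smooth Wiener functionals. The condition requires that, in every direction, one of the first $N$ Malliavin derivatives stay away from the tensors of bounded rank. We prove that it is equivalent to the non-degeneracy of the Malliavin matrix, and also to the smoothness of conditional densities with subelliptic bounds. In particular, Malliavin's criterion is necessary for such bounds. The proofs combine a reduction of smooth functionals to polynomials in finitely many non-degenerate variables with a uniform lower bound for oscillatory integrals. As an application, we obtain a path-dependent H\"ormander theorem in which the brackets may involve the drift.
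\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the smoothness of the law, at a fixed time $\tau$, of the solution to the $n$-dimensional path-dependent It\^o SDE
\begin{equation}\label{sde}
X(t)=x_0+\int_0^t b(s,X)\,ds+\int_0^t\sigma(s,X)\,dB_s,\qquad t\in[0,T].
\end{equation}
Here $B$ is a $d$-dimensional Brownian motion. The coefficients are non-anticipative, smooth in the supremum norm, and only measurable in time. We look for a H\"ormander-type condition that is necessary as well as sufficient.

For state-dependent coefficients, the problem goes back to H\"ormander \cite{Ho} and Malliavin \cite{Ma}. The probabilistic argument \cite{KS2,No,Nu} deduces from the bracket condition that the inverse of the Malliavin matrix has moments of all orders. This property, which we call (M), yields a smooth density by integration by parts. For \eqref{sde}, Kusuoka and Stroock \cite{KS1} treated the elliptic case. Particular degenerate equations with memory were studied by Bell and Mohammed \cite{BM}, Takeuchi \cite{Ta}, and Chhaibi and Ekren \cite{CE}. Bally and Caramellino \cite{BC} gave a criterion for general Wiener functionals that corresponds to brackets of the first order. Our starting point is the theorem of Ohashi, Russo, and Shamarova \cite{ORS}, which allows vertical brackets of any order. It requires coefficients that are smooth on an $L_p$-space, and it excludes brackets with the drift.

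Each of these results is a sufficient condition, and each depends on some structure in time. Two questions remain. What is H\"ormander's condition when the memory is arbitrary, so that there may be no vector fields to bracket? And can the laws have the smoothing estimates typical of H\"ormander operators although (M) fails? We answer both.

Say that a symmetric tensor has rank at most $r$ if it is a sum of $r$ products of tensors of lower order, and let $s_r$ denote the distance to such tensors. Our condition (H) asks for an $N$ such that, for every $r$, the random variable
\[
\inf_{|z|=1}\ \sum_{k=1}^N s_r\big(D^k(z,X(\tau))\big)
\]
has inverse moments of all orders. To see why the rank matters, compare $B^1_\tau B^2_\tau$ with L\'evy's area. The product has a Hessian of rank one and an unbounded density. The Hessian of the area jumps across the diagonal, so its rank is infinite, and the density is smooth. In general, Lie brackets are the coefficients of that part of the stochastic Taylor expansion which is not a sum of products.

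Next, drive \eqref{sde} by $\sqrt{1-\rho^2}\,B+\rho B'$, where $B'$ is an independent copy of $B$. We say that (S) holds if the conditional law of $X(\tau)$ given $B$ has a density $p_\rho$ which is smooth at a scale polynomial in $\rho$. That is, for some $N$,
\[
\E\,\|\partial^\alpha p_\rho\|_{L_1(\R^n)}\le C_\alpha\,\rho^{-N|\alpha|}\qquad\text{for all $\alpha$ and all }\rho\in(0,1].
\]
This is a statement about laws only. Our main result, Theorem \ref{main}, is that
\[
{\rm (H)}\iff{\rm (M)}\iff{\rm (S)}
\]
for every equation \eqref{sde}, and indeed for every smooth Wiener functional. The same theorem shows that the integration by parts formula of Malliavin and Watanabe \cite{Ma,Wa} forces (M), even if one allows any linear loss of derivatives.

The new implications are those leading to (M). The implication from (M) to (S) is classical, and that from (M) to (H) is immediate with $N=1$. Condition (H) is useful because it can be checked on higher derivatives. In this way we obtain a bracket theorem which includes the drift, and another which contains the smoothness theorem of \cite{ORS} and allows discrete delays (Theorem \ref{brackets}). For additive noise, a deterministic pointwise form of (H) is necessary and sufficient for smoothness that survives small perturbations (Theorem \ref{stable}).

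The proof of Theorem \ref{main} has three main ingredients.
\begin{itemize}
\item[1.] After most of the noise is frozen, a smooth functional is, up to a small error, a polynomial in finitely many \emph{non-degenerate} variables. This rests on a decomposition result of Kane \cite{Ka}. The iteration is a variant of his diffuse decomposition, which is in turn an analogue of the regularization of Green and Tao \cite{GT}. See \cite{Jo} for a related regularity lemma.
\item[2.] We obtain a substitute for Norris's lemma \cite{No,HP} that needs no filtration, Jacobian, or roughness: where the first derivative is small, the higher derivatives are close to bounded rank. A link between inverse moments of the gradient and the spectrum of the Hessian was used earlier, on Wiener chaoses, by Herry, Malicet, and Poly \cite{HMP}.
\item[3.] For the converse, one must rule out that the contribution of a degenerate critical point to an oscillatory integral cancels for every amplitude. For a fixed analytic phase, this is the subject of Palamodov's conjecture; see Jeddi \cite{Je} and Barlet \cite{Ba}. We prove a lower bound that is uniform over polynomial phases.
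\end{itemize}

The converse has a limitation. It uses the linear dependence on $|\alpha|$ of the exponent in (S), and we do not know whether this can be dropped. Nor do we characterize the smoothness of the unconditional law alone.

Section \ref{s2} contains the reduction to finitely many variables, and Section \ref{s3} the lower bound for oscillatory integrals. The main theorem is proved in Section \ref{s4}. Section \ref{s5} relates (H) to the coefficients of \eqref{sde}.

\section{Finite-dimensional reduction of smooth functionals}\label{s2}

\subsection{Notation}
Let $(\Omega,\PP)$ be the Wiener space and $H=L_2([0,T],\R^d)$. We use the Malliavin calculus of \cite{Nu}: $D^k$ is the $k$-th derivative, $I_k$ is the multiple integral, $\|\cdot\|_{k,q}$ are the Sobolev norms, and $\D^\infty$ is the space of smooth functionals. Tensors over $H$ carry the Hilbert--Schmidt norm $|\cdot|$. For $F\in\D^\infty(\R^n)$, we write $\gamma_F$ for the Malliavin matrix and set
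\[
F_z=(z,F),\qquad \lambda_F=\inf_{|z|=1}|DF_z|.
\]
Thus $\lambda_F^2$ is the least eigenvalue of $\gamma_F$. A \emph{Wiener polynomial} of degree at most $M$ is an element of the sum of the chaoses of orders at most $M$. On this space, all the norms $\|\cdot\|_{k,q}$, $q\ge2$, are equivalent.

If $\gamma_F^{-1}$ has all moments, then by \cite[Proposition 2.1.4]{Nu},
\begin{equation}\label{ibp}
\E[\partial^\alpha\varphi(F)\,G]=\E[\varphi(F)\,\mc H_\alpha(G)].
\end{equation}
The weight $\mc H_\alpha$ is obtained by iterating the map that sends $G$ to the divergence of $G(\gamma_F^{-1}DF)_i$. Suppose $F$ ranges over a bounded subset of $\D^\infty$ and $\|\gamma_F^{-1}\|_q=O(A)$ for all $q$, where $A\ge1$. Then $\|\gamma_F^{-1}\|_{k,q}=O(A^{k+1})$, and induction on $|\alpha|$ gives
\begin{equation}\label{weights}
\|\mc H_\alpha(1)\|_{k,q}=O(A^{2|\alpha|+k}).
\end{equation}

\subsubsection*{Rank}
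A symmetric tensor of order $k$ has \emph{rank at most $r$} if it is a sum of $r$ symmetrized products $A\odot A'$ of symmetric tensors of positive orders. For $k=1$, only the zero tensor qualifies. This notion is due to Schmidt \cite{Sc} and is also called strength. Let $s_r(\sT)$ be the distance from $\sT$ to the tensors of rank at most $r$. It is homogeneous and $1$-Lipschitz in $\sT$, and non-increasing in $r$. Moreover, for every orthogonal projection $\Pi$ of $H$,
\begin{equation}\label{sr}
s_{r+r'}(\sT+\sT')\le s_r(\sT)+s_{r'}(\sT'),\qquad s_r(\Pi^{\otimes k}\sT)\le s_r(\sT).
\end{equation}
If $h$ is a polynomial and $Y\in\D^\infty(\R^m)$, the chain rule shows that
\begin{equation}\label{chain}
D^k\,h(Y)-\sum_{i=1}^m\partial_ih(Y)\,D^kY_i\quad\text{has rank at most }r_0=r_0(m,k).
\end{equation}

\subsubsection*{Negligible and moderate sequences}
We often work along a sequence $\eps\to0$, pass to subsequences freely, and omit the index $\eps$. A sequence is \emph{moderate} if it is $O(\eps^{-C})$ for some $C$, and \emph{negligible} if it is $O(\eps^C)$ for every $C$. Wiener polynomials are measured in $L_2$, and events by their probability. We use three elementary facts.
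\begin{itemize}
\item[(N1)] If $Z=O(\eps^{-a})$ in every $L_q$ and $a'>a$, then $\{|Z|>\eps^{-a'}\}$ is negligible.
\item[(N2)] Given countably many negligible events, there is a negligible event that contains each of them for small $\eps$.
\item[(N3)] Let $Y$ be bounded in $\D^\infty(\R^m)$ and $a>0$. If $\{\lambda_Y\le\eps^a\}$ is not negligible, then $\{|DY_v|\le2\eps^a\}$ is not negligible for some sequence of deterministic unit vectors $v$.
\end{itemize}
The first is Markov's inequality and the second is a diagonal argument. For the third, use (N1) and an $\eps^{a+1}$-net of the sphere, whose cardinality is moderate.

\subsection{Standing assumption}
Whenever \eqref{sde} is considered, we assume:
\begin{itemize}
\item[\bf(A1)] The maps $b$ and $\sigma$ are measurable and non-anticipative, and they are infinitely Fr\'echet differentiable in $x\in C([0,T],\R^n)$. Uniformly in $t$, their values at $x=0$ and their first derivatives are bounded, and their higher derivatives have at most polynomial growth.
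\end{itemize}
Under (A1), $X(\tau)\in\D^\infty(\R^n)$ by \cite{KS1}. Until Section \ref{s5}, this is the only property of the equation that we use.

\subsection{Reduction of Wiener polynomials}
We need the following result of Kane \cite[Section 3.2 of the arXiv version]{Ka}.

\begin{pro}[Kane]\label{kane}
Given $k\ge1$ and $c,p>0$, there are $r$ and $C$ with the following property. Let $P$ be a Wiener polynomial of degree at most $k$ with $\|P\|_2\le1$, and suppose that $\PP(|DP|<\epsilon)>\epsilon^p$ for some small $\epsilon>0$. Then the kernel of the $k$-th chaos of $P$ is within $C\epsilon^{1-c}$ of a sum $\sum_{i\le r}A_i\odot A_i'$, where the factors have positive orders and $|A_i||A_i'|\le C\epsilon^{-c}$.
\end{pro}

Kane states this for finitely many Gaussian variables, with constants independent of their number. The form above follows by cylindrical approximation.

\begin{pro}\label{poly}
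Let $P$ be a moderate sequence of Wiener polynomials of degree at most $M$, and let $\eta\in(0,1)$. Along a subsequence, there are an integer $m\ge1$, polynomials $h$ on $\R^m$ of bounded degree with moderate coefficients, and vectors $Y=(Y_1,\dots,Y_m)$ of Wiener polynomials of degree at most $M$, bounded in $L_2$, such that
\[
\|P-h(Y)\|_2=O(\eps^2)\qquad\text{and}\qquad\|\gamma_Y^{-1}\|_q=O(\eps^{-2\eta})\quad\text{for all }q.
\]
\end{pro}

\begin{proof}
Set $\beta=\eta/(4M)$. Call a sequence of tensors \emph{decomposable} if it is a sum of a bounded number of products $A\odot A'$ of moderate tensors of positive orders. Call a finite family $U$ of bounded tensors of the same order \emph{free} if there is no subsequence along which some $\sum_i v_iU_i$, $|v|=1$, is within $\eps^\beta$ of a decomposable sequence. The empty family is free, and freeness passes to subsequences.

\emph{Step 1.} Let $\sT=(\sT_1,\dots,\sT_a)$ be bounded tensors of the same order, and let $K>0$. We claim that, along a subsequence,
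\begin{equation}\label{top}
\sT=\mathsf CU+\text{decomposable}+O(\eps^K),
\end{equation}
where $U$ is free and $\mathsf C$ is a matrix of norm at most one.

Start with $U=\sT$ and the identity matrix, and repeat the following. If, along a subsequence, the least eigenvalue of $\mathsf C^\top\mathsf C$ is at most $\eps^{2K}$, make an orthogonal change of $U$ so that the last column of $\mathsf C$ has norm at most $\eps^K$. Move the corresponding term into the error. Otherwise, if $U$ is not free, make an orthogonal change so that its last member equals a decomposable sequence plus $\eps^\beta U'$, with $|U'|\le1$. Replace this member by $U'$, and multiply the last column of $\mathsf C$ by $\eps^\beta$.

The first operation occurs at most $a$ times. The second multiplies $\det(\mathsf C^\top\mathsf C)$, which is at most one, by $\eps^{2\beta}$. After $\lceil aK/\beta\rceil$ consecutive uses of it, the first operation therefore applies. So the procedure stops, and \eqref{top} follows. By scaling, \eqref{top} also holds for moderate $\sT$, with a moderate $\mathsf C$.

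\emph{Step 2.} Consider a finite family of moderate Wiener polynomials of degree at most $k$, and let $K>0$. We claim that there are free families $U^1,\dots,U^k$, of orders $1,\dots,k$, such that each of the polynomials equals $h(Y)+O(\eps^K)$. Here $Y$ lists the variables $I_j(U^j_i)$, and $h$ has bounded degree and moderate coefficients.

The claim is trivial for $k=0$. For $k\ge1$, apply Step 1 to the kernels of order $k$. The variable $I_k(A\odot A')$ is the product of the multiple integrals of $A$ and $A'$, up to a moderate polynomial of lower degree. Hence, up to $O(\eps^K)$, our polynomials are expressed through the $I_k(U^k_i)$ and finitely many moderate polynomials of degree less than $k$. Apply the induction hypothesis to the latter, with a larger $K$ that absorbs the moderate factors.

We use the claim with $K=2$ for the family formed by $P$ and a fixed non-zero element of the first chaos. The second member ensures that $m\ge1$.

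\emph{Step 3.} We show that $\{\lambda_Y\le\eps^\eta\}$ is negligible. Suppose it is not. By (N3), there are unit vectors $v=(v^1,\dots,v^M)$ such that the event
\begin{equation}\label{down}
\Big|D\sum_{j\le k}I_j(v^j\cdot U^j)\Big|<\eps^{a}
\end{equation}
is not negligible for $k=M$ and $a=\eta-\beta$. Pass to a subsequence along which its probability exceeds a power of $\eps$. By Proposition \ref{kane} with $c=\beta/2$, the tensor $v^k\cdot U^k$ is within $\eps^{a-\beta}$ of a decomposable sequence. Since $U^k$ is free, $|v^k|<\eps^{a-2\beta}$ for small $\eps$. By (N1), the event \eqref{down} with $(k-1,a-3\beta)$ in place of $(k,a)$ is then not negligible. Continuing down to $k=1$, we get $|v^k|\le\eps^{\eta-3M\beta}=\eps^{\eta/4}$ for all $k$. This contradicts $|v|=1$.

\emph{Step 4.} Choose distinct vectors $u_1,\dots,u_m$ so far out in an orthonormal basis of $H$ that projecting the kernels of $Y$ onto their orthogonal complement changes $Y$ negligibly. Make this projection, and add $\eps^{K'}I_1(u_i)$ to $Y_i$. For large $K'$, this changes $h(Y)$ by $O(\eps^2)$. Now $\lambda_Y\ge\eps^{K'}$ everywhere, and $\lambda_Y\ge\eps^\eta/2$ outside a negligible event. This gives the bound on $\gamma_Y^{-1}$.
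\end{proof}

\subsection{Reduction of smooth functionals}
For $w,w'\in\Omega$, write
\[
w\ast_\rho w'=\sqrt{1-\rho^2}\,w+\rho w'.
\]
Under $\PP\otimes\PP$, this path has law $\PP$.

\begin{pro}\label{local}
Let $f$ be a sequence in $\D^\infty$ with $\|f\|_{k,q}=O(\eps^{-1})$ for all $k,q$. Let $\mc A\subset\{|Df|\le2\eps\}$ be an event that is not negligible, and let $\mc N$ be a negligible event. Fix $\mu,\eta\in(0,\frac14]$ and set $\rho=\eps^\mu$. Along a subsequence, there are $w\notin\mc N$ such that $g=f(w\ast_\rho\cdot)$ satisfies $D^kg=\rho^k(D^kf)(w\ast_\rho\cdot)$ and
\[
g=h(Y)+R,\qquad\|R\|_{k,q}=O(\eps^2)\quad\text{for all }k,q,
\]
with $h$ and $Y$ as in Proposition \ref{poly}. Moreover, for some $p$, the event
\[
\mc A'=\{w':\ w\ast_\rho w'\in\mc A,\ \ |\nabla h(Y(w'))|\le\eps^{1-2\eta}\}
\]
has probability at least $\eps^p$.
\end{pro}

\begin{proof}
We may assume that $\PP(\mc A)\ge4\eps^p$. By Fubini's theorem, the set of $w$ for which $\PP(w\ast_\rho\cdot\in\mc A)\ge2\eps^p$ has probability at least $2\eps^p$. The formula for $D^kg$ holds for almost every $w$. By (N1) and (N2), we can choose $w$ in that set and outside $\mc N$ so that $\|D^kg\|_q=O(\rho^k\eps^{-2})$ for all $k\ge0$ and all $q$.

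Take $M\ge4/\mu$, and let $P$ be the projection of $g$ onto the chaoses of orders at most $M$. For $k>M$, we have $D^k(g-P)=D^kg=O(\eps^2)$ in every $L_q$. For $k\le M$, $D^k(g-P)$ has mean zero, so the $L_q$ Poincar\'e inequality gives the same bound. Applying Proposition \ref{poly} to $P$ yields the decomposition of $g$.

Outside a negligible event, $|DR|\le\eps$ and $\lambda_Y\ge3\eps^{2\eta}$. If, in addition, $w\ast_\rho w'\in\mc A$, then $\lambda_Y|\nabla h(Y)|\le|Dg|+|DR|\le3\eps$, and so $w'\in\mc A'$.
\end{proof}

\section{Oscillatory integrals with a real critical point}\label{s3}

The critical point in the next proposition may be degenerate and need not be isolated.

\begin{pro}\label{osc}
Let $m\ge1$, and let $\nu\ge4$ be even. There is $C=C(m,\nu)$ with the following property. Let $\Lambda\ge C$, and let $Q$ be a real polynomial on $\R^m$ of degree less than $\nu$, with coefficients bounded by $\Lambda$ and $\nabla Q(0)=0$. Then
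\[
\max_{|\alpha|\le m\nu}\ \Big|\int_{\R^m}x^\alpha\exp\Big(iQ(x)-\sum_j(x_j^2+x_j^\nu)\Big)dx\Big|\ \ge\ \Lambda^{-C}.
\]
\end{pro}

We pair $\R^m$ with a chain along which the real part of the phase increases. The duality between descending and ascending cycles goes back to Pham \cite{Ph}, and the kernel that we use is of the type introduced in \cite{BA}. In this section, constants depend only on $m$ and $\nu$, and $\Lambda$ is large.

We may assume that $Q(0)=0$. On $\C^m$, set $S(y)=iQ(y)-\sum_j(y_j^2+y_j^\nu)$. The terms of top degree show that $|\nabla S(y)|\ge1$ for $|y|\ge C_0\Lambda$. Define
\[
\mc K=\{y:\ \re S(y)\ge0,\ |y|\le(C_0+2)\Lambda\},\qquad\mc K'=\mc K\cap\{\re S=\Lambda\}.
\]
Note that $\mc K\cap\R^m=\{0\}$. To prove Proposition \ref{osc}, we need the following lemma.

\begin{lem}\label{cycle}
There is an integral semi-algebraic $m$-chain $\Gamma$ in $\mc K$, with $\partial\Gamma$ in $\mc K'$, whose intersection number with $\R^m$ is $\pm1$. The volumes of $\Gamma$ and $\partial\Gamma$, counted with multiplicity, are $O(\Lambda^m)$.
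\end{lem}

\begin{proof}
A polynomial has finitely many critical values. Choose $\theta\in(0,\pi/3)$ so that $S$ has none on the ray $e^{-i\theta}(0,\infty)$, and set $u=\re(e^{i\theta}S)$. The matrix $S''(0)=iQ''(0)-2\,\mathrm{Id}$ is invertible, so $0$ is a non-degenerate critical point of $u$ of index $m$. Let $\mc W$ be its unstable manifold for the upward gradient flow of $u$.

The flow preserves $\operatorname{Im}(e^{i\theta}S)$. Hence $S=e^{-i\theta}u$ on $\mc W$, and trajectories in $\mc W$ approach no other critical point. They satisfy $|y|\le C_0\Lambda+u(y)$, because $|\nabla u|\ge1$ for $|y|\ge C_0\Lambda$. Therefore $\Gamma_0=\mc W\cap\{\re S\le\Lambda\}$ is a closed $m$-disc in $\mc K$ with boundary in $\mc K'$. The Hessian of $\re S$ at $0$ is positive definite along $\mc W$ and negative definite along $\R^m$, so the two meet transversally. Their intersection number is thus $\pm1$. Equivalently, $\partial\Gamma_0$ generates the reduced homology group $\widetilde H_{m-1}(\C^m\setminus\R^m)$.

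It remains to control the volume. The triple $(\mc K,\mc K',\R^m)$ depends semi-algebraically on $(Q,\Lambda)$. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, the parameter set splits into finitely many semi-algebraic pieces with the following property. Over each piece, a semi-algebraic family of homeomorphisms of $\C^m$ carries the triple at one fixed parameter to the triples at all the others. At the fixed parameter, triangulate $(\mc K,\mc K')$ and replace $\Gamma_0$ by a homologous simplicial relative cycle. Let $\Gamma$ be its image under these homeomorphisms.

Then $\partial\Gamma$ is still a generator. The cells of $\Gamma$ and $\partial\Gamma$ belong to finitely many semi-algebraic families and have bounded multiplicities. Hence a generic affine subspace of complementary dimension meets them in a bounded number of points. They lie in a ball of radius $O(\Lambda)$, so the Cauchy--Crofton formula gives the volume bounds.
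\end{proof}

\begin{proof}[Proof of Proposition \ref{osc}]
Let $\mathbb B\subset\R^m$ be the ball of radius $\sqrt\Lambda$ about $0$, and let $Z=\mathbb B\times\Gamma$. For $(x,y)\in Z$, set
\[
v=x-y,\qquad a=\int_0^1\nabla S(y+tv)\,dt.
\]
Then $a\cdot v=S(x)-S(y)$, where the product is complex bilinear. On $\partial Z$, we have $\re(a\cdot v)\le-\Lambda$ and $|a|\le\Lambda^C$, so $|v|\ge\Lambda^{-C}$. Choose a power $\kappa$ of $\Lambda$ such that $\kappa|v|^2\ge\Lambda$ on $\partial Z$.

Consider the closed form $\omega=e^{\zeta\cdot\zeta'}d\zeta\wedge d\zeta'$ of degree $2m$ on $\C^m\times\C^m$, and the homotopy
\[
\Psi_t=\big((1-t)a-t\kappa\bar v,\ v\big),\qquad t\in[0,1].
\]
On the image of $[0,1]\times\partial Z$, we have $\re(\zeta\cdot\zeta')\le-\Lambda$. Stokes' theorem for semi-algebraic chains (see \cite{HLTV}) and Lemma \ref{cycle} give
\[
\int_Z\Psi_0^*\omega=\int_Z\Psi_1^*\omega+O(\Lambda^Ce^{-\Lambda}).
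\]
The form $\Psi_1^*\omega$ is the pull-back under $v$ of $\pm(2i\kappa)^me^{-\kappa|v|^2}$ times the volume form of $\C^m$. Over the ball $\kappa|v|^2<\Lambda$, the degree of $v:Z\to\C^m$ is, up to sign, the intersection number of $\mathbb B$ and $\Gamma$, which is $\pm1$. The rest of $Z$ contributes $O(\Lambda^Ce^{-\Lambda})$. Hence the right-hand side equals $\pm(2\pi i)^m+o(1)$.

On the other hand, $\Psi_0^*\omega=\Delta(x,y)\,e^{S(x)-S(y)}\,dx\wedge dy$, where $\Delta$ is a polynomial of degree at most $m\nu$ with coefficients $O(\Lambda^m)$. Since $|e^{-S}|\le1$ on $\Gamma$, we obtain
\[
1\le\Big|\int_Z\Psi_0^*\omega\Big|\le\Lambda^C\max_{|\alpha|\le m\nu}\Big|\int_{\mathbb B}x^\alpha e^{S(x)}dx\Big|.
\]
The integrals over $\R^m\setminus\mathbb B$ are $O(e^{-\Lambda/2})$, which completes the proof.
\end{proof}

\section{Smoothness of the density and its converse}\label{s4}

\subsection{The generalized H\"ormander condition}
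For $F\in\D^\infty(\R^n)$, define
\[
\Theta_{N,r}=\inf_{|z|=1}\ \sum_{k=1}^Ns_r(D^kF_z),
\]
and consider the following properties. The integer $N\ge1$ may differ from one property to another.
\begin{itemize}
\item[\bf(H)] There is $N$ such that $\E\,\Theta_{N,r}^{-q}<\infty$ for all $r$ and $q$.
\item[\bf(M)] $\E\,\lambda_F^{-q}<\infty$ for all $q$.
\item[\bf(W)] There is $N$ such that, for each multi-index $\alpha$ and some $C_\alpha$, $q_\alpha$,
\[
|\E[\partial^\alpha\varphi(F)\,G]|\le C_\alpha\|\varphi\|_\infty\|G\|_{N|\alpha|,q_\alpha},\qquad\varphi\in C_b^\infty(\R^n),\ G\in\D^\infty.
\]
\item[\bf(S)] There is $N$ such that, for all $\rho\in(0,1]$, the conditional law of $F(B\ast_\rho B')$ given $B$ has a.s.\ a smooth density $p_\rho$, and $\E\|\partial^\alpha p_\rho\|_{L_1}\le C_\alpha\rho^{-N|\alpha|}$ for all $\alpha$.
\end{itemize}

\begin{thm}\label{main}
For every $F\in\D^\infty(\R^n)$, properties {\rm(H)}, {\rm(M)}, {\rm(W)}, and {\rm(S)} are equivalent. When they hold, $F$ has a smooth density, and {\rm(W)} and {\rm(S)} hold with $N=1$. In particular, this applies to $F=X(\tau)$ for every equation \eqref{sde} satisfying {\rm(A1)}.
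\end{thm}

\begin{rem}\rm
The proof uses only the Gaussian structure of $\Omega$. The theorem therefore also applies to smooth functionals of fractional Brownian motion or of space-time white noise.
\end{rem}

Theorem \ref{main} will follow from Propositions \ref{norris} and \ref{converse}.

\subsection{A Norris-type estimate for arbitrary functionals}
In the next proposition, the rank $r$ does not depend on $F$.

\begin{pro}\label{norris}
Given $n$, $N$, $p$, and $\theta\in(0,1)$, there is $r$ such that, for every $F\in\D^\infty(\R^n)$ and all sufficiently small $\eps$,
\[
\PP\Big(\text{for some unit $z$,}\ \ |DF_z|\le\eps\ \text{ and }\ \sum_{k=1}^Ns_r(D^kF_z)\ge\eps^\theta\Big)\le\eps^p.
\]
\end{pro}

\begin{proof}
Suppose not. For each $r$, choose $F=F_r$ and $\eps=\eps_r$ violating the inequality, with $\eps_r\downarrow0$ and $\|F_r\|_{r,r}\le\eps_r^{-1}$. Along this sequence, $\|F\|_{k,q}=O(\eps^{-1})$ for all $k,q$. Outside a negligible event, $|D^kF|\le\eps^{-2}$ for $k\le N$. Using an $\eps^4$-net of the sphere, we find deterministic unit vectors $z$ such that, for $f=F_z$, the event
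\[
\mc A=\Big\{|Df|\le2\eps,\ \ \sum_{k\le N}s_r(D^kf)\ge\eps^\theta/2\Big\}
\]
is not negligible. Apply Proposition \ref{local} with $N\mu+3\eta<1-\theta$. By \eqref{chain} and (N1), on $\mc A'$ and outside a negligible event,
\[
\rho^k\,s_{r_0}\big((D^kf)(w\ast_\rho w')\big)\le|\nabla h(Y)|\,|D^kY|+|D^kR|\le\eps^{1-3\eta},\qquad k\le N.
\]
Along the subsequence, $r_0$ is fixed while $r\to\infty$. Hence $\eps^\theta/2\le N\eps^{1-3\eta-N\mu}$ for small $\eps$, which is impossible.
\end{proof}

\subsection{Necessity of Malliavin's condition}
Let $\mc P_\rho G(w)=\E\,G(w\ast_\rho\cdot)$ be the Ornstein--Uhlenbeck operator. It multiplies the $k$-th chaos by $(1-\rho^2)^{k/2}$.

\begin{pro}\label{converse}
Let $F\in\D^\infty(\R^n)$. Suppose there is $N\ge1$ such that, for all $l$, all $\xi\in\R^n\setminus\{0\}$, and all $\rho\in(0,1]$,
\begin{equation}\label{fourier}
\|\mc P_\rho\,e^{i(\xi,F)}\|_2^2\le C_l\,(\rho^N|\xi|)^{-l}.
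\end{equation}
Then {\rm(M)} holds.
\end{pro}

\begin{proof}
Suppose that (M) fails. By (N3), along some sequence $\eps\to0$ there are unit vectors $z$ such that $\mc A=\{|Df|\le2\eps\}$ is not negligible for $f=F_z$. Set
\[
t=\eps^{-1/2},\qquad\mu=\frac1{8N},\qquad\rho=\eps^\mu,\qquad\eta=\frac\mu8.
\]
We will show that \eqref{fourier} makes a certain weighted oscillatory integral negligible, whereas Proposition \ref{osc} bounds it from below.

\emph{Step 1: the upper bound.} Let $g=f(w\ast_\rho\cdot)$, and let $\Pi$ be the projection onto the chaoses of orders at most $\rho^{-2}$. On these chaoses, the multiplier of $\mc P_\rho$ is at least $\frac12$ for small $\rho$. In $w\ast_\rho(w'\ast_\rho w'')$, the coefficient of $w''$ is $\rho^2$. Therefore
\[
\int\|\Pi e^{itg}\|_2^2\,\PP(dw)\le4\,\|\mc P_{\rho^2}e^{itf}\|_2^2\le4C_l\,\eps^{l/4}\qquad\text{for all }l.
\]
By Markov's inequality, $\|\Pi e^{itg}\|_2$ is negligible, uniformly in $w$ outside a negligible event $\mc N$. Choose $w\notin\mc N$, together with $h$, $Y$, $R$, $\mc A'$, and $p$, by Proposition \ref{local}. For every $k$, we have $\|G-\Pi G\|_2\le C_k\rho^k\|G\|_{k,2}$. Since $7\eta<\mu$, it follows that
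\begin{equation}\label{upper}
\E[e^{itg}G]\ \text{ is negligible whenever }\ \|G\|_{k,2}=O(\eps^{-7\eta k})\ \text{ for all }k.
\end{equation}

\emph{Step 2: an almost critical point at which the density is flat.} Let $\psi$ be the density of $Y$. By \eqref{ibp} and \eqref{weights},
\[
\partial^\alpha\psi(y)=(-1)^{|\alpha|}\psi(y)\,\E[\mc H_\alpha(1)\mid Y=y],\qquad\|\mc H_\alpha(1)\|_q=O(\eps^{-4\eta|\alpha|}).
\]
Hence the events $\{|\partial^\alpha\psi(Y)|>\eps^{-5\eta|\alpha|}\psi(Y)\}$, $\alpha\ne0$, are negligible. Also,
\[
\sup|\partial^\alpha\psi|\le\|\partial_1\cdots\partial_m\partial^\alpha\psi\|_{L_1}=O(\eps^{-4\eta(|\alpha|+m)}).
\]
The event $\{|Y|>\eps^{-1}\}$ is negligible, and the event $\{|Y|\le\eps^{-1},\ \psi(Y)<\eps^{p+m+1}\}$ has probability $O(\eps^{p+1})$. By (N2), $Y$ takes on $\mc A'$ a value $y_0$ such that, for each $\alpha$ and small $\eps$,
\begin{gather*}
|\nabla h(y_0)|\le\eps^{1-2\eta},\qquad|y_0|\le\eps^{-1},\\
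\psi(y_0)\ge\eps^{p+m+1},\qquad|\partial^\alpha\psi(y_0)|\le\eps^{-5\eta|\alpha|}\psi(y_0).
\end{gather*}
Set $\bar\psi(u)=\psi(y_0+\eps^{6\eta}u)/\psi(y_0)$. Then $|\partial^\alpha\bar\psi(0)|\le\eps^{\eta|\alpha|}$, and the derivatives of $\bar\psi$ of order $J$ are uniformly $O(\eps^{2\eta J-4\eta m-p-m-1})$. Taylor's formula with a large $J$ shows that $\bar\psi\to1$ in $C^\infty$ on the unit ball.

\emph{Step 3: the lower bound.} The polynomial
\[
Q(x)=t\big(h(y_0+\eps^{7\eta}x)-\eps^{7\eta}\nabla h(y_0)\cdot x\big)
\]
has bounded degree, moderate coefficients, and a critical point at $0$. By Proposition \ref{osc}, along a subsequence there are a fixed Schwartz function $\varphi$ and a constant $C$ such that $|\int e^{iQ}\varphi\,dx|\ge\eps^C$. Let $\chi$ be a smooth function supported in the unit ball and equal to one near $0$. Put $Y'=\eps^{-7\eta}(Y-y_0)$ and
\[
G=\varphi(Y')\,(\chi/\bar\psi)(\eps^\eta Y')\,\exp\big(-itR-it\nabla h(y_0)\cdot(Y-y_0)\big).
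\]
The functionals $Y$ and $tR$ are bounded in $\D^\infty$, and $t|\nabla h(y_0)|\le1$. So $G$ satisfies the bounds in \eqref{upper}. Its last factor cancels the remainder $R$ exactly, and hence
\[
\E[e^{itg}G]=\psi(y_0)\,\eps^{7\eta m}\int_{\R^m}e^{iQ(x)}\varphi(x)\chi(\eps^\eta x)\,dx.
\]
Removing $\chi$ changes the integral negligibly. Thus $|\E[e^{itg}G]|$ is bounded below by a power of $\eps$, which contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Theta_{1,r}=\lambda_F$, (M) implies (H). Conversely, for each $p$, Proposition \ref{norris} provides an $r$ such that $\PP(\lambda_F\le\eps)\le\eps^p+\PP(\Theta_{N,r}<\eps^{1/2})$ for small $\eps$. So (H) implies (M).

Assume (M). Then \eqref{ibp} gives a smooth density and (W) with $N=1$. Apply \eqref{ibp} also to $\rho^{-1}F(w\ast_\rho\cdot)$. Its derivatives of positive order and its inverse Malliavin matrix have moments, in $(w,w')$, that are bounded uniformly in $\rho$. The same is then true of the weights $\mc H_\alpha(1)$, which gives (S) with $N=1$.

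By Proposition \ref{converse}, it remains to derive \eqref{fourier} from each of (S) and (W). Under (S), $\mc P_\rho e^{i(\xi,F)}$ is the Fourier transform of $p_\rho$ and is bounded by one, so \eqref{fourier} follows. Under (W), write $\|\mc P_\rho e^{i(\xi,F)}\|_2^2=\E[e^{i(\xi,F)}G]$ with $G=\mc P_\rho\mc P_\rho e^{-i(\xi,F)}$. The standard bound $|D^k\mc P_\rho G'|\le\sqrt{k!}\,\rho^{-k}\|G'\|_\infty$ gives $\|G\|_{Nl,q}=O(\rho^{-Nl})$, and \eqref{fourier} follows again.
\end{proof}

\section{Lie brackets and condition (H)}\label{s5}

\subsection{Smoothness of the density under a bracket condition}
Let (A1) hold on the space of c\`adl\`ag paths. Denote by $\mc D$ and $\partial_v$ the horizontal and vertical derivatives \cite{Du,CF}, and let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$. On non-anticipative functionals $U$, define
\[
V_iU=(\partial_vU)\sigma_i\quad(1\le i\le d),\qquad
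V_0U=\mc DU+(\partial_vU)\Big(b-\frac12\sum_i(\partial_v\sigma_i)\sigma_i\Big).
\]
For a word $I=i_1\dots i_k$ in the letters $0,\dots,d$, let $U_I$ be the result of applying $V_{i_1}\cdots V_{i_k}$ to the functional $(t,x)\mapsto x(t)$. The weight $\|I\|$ is the length of $I$ with zeros counted twice.

Let $e_0,\dots,e_d$ be non-commuting symbols, and $e_I=e_{i_1}\cdots e_{i_k}$. By a \emph{bracket} we mean one of $e_1,\dots,e_d$, or an iterated commutator of $e_0,\dots,e_d$ of length at least two. For a bracket $\ell=\sum\ell_Ie_I$, set $U_\ell=\sum\ell_IU_I$. The brackets without $e_0$ give the vertical Lie brackets of \cite{ORS}.

We consider two alternative regularity assumptions. The first allows brackets with the drift. The second allows rough dependence on time and on the past.
\begin{itemize}
\item[\bf(A2)] On some interval $[\tau_0,\tau]$, $\tau_0<\tau$, all the $U_I$ exist and satisfy the hypotheses of the functional It\^o formula \cite{CF}. They are infinitely Fr\'echet differentiable, and their derivatives of all orders $k\ge0$ have polynomial growth, uniformly in $t$.
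\item[\bf(A3)] For small $\delta>0$, put $s=\tau-\delta$ and
\[
\sigma^\delta(x,y)=\sigma\big(s,\,x+(y-x(s))\mathbf 1_{[s,T]}\big),\qquad\mc E(t,x)=\sigma(t,x)-\sigma^\delta(x,x(t)).
\]
There is $\kappa\in(0,\frac12]$ such that, for all $k\ge0$, $\sup_{t\in[s,\tau]}\|\partial_x^k\mc E(t,X)\|=O(\delta^\kappa)$ in every $L_q$. Here the derivatives are restricted to directions vanishing on $[0,s]$.
\end{itemize}

\begin{rem}\rm
Assumption (A3) puts no condition on $b$. It holds for smooth functions of $x(t),x(t-h_1),\dots,x(t-h_m)$. It also holds in the setting of \cite{ORS}, since a bounded path supported in $[s,\tau)$ has $L_p$-norm $O(\delta^{1/p})$ there.
\end{rem}

\begin{thm}\label{brackets}
Let $\mc B$ be a finite set of brackets. Assume {\rm(A2)}, or assume {\rm(A3)} and that no element of $\mc B$ contains $e_0$. Suppose that
\[
\vartheta=\inf_{|z|=1}\sum_{\ell\in\mc B}|(z,U_\ell(\tau,X))|
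\]
has inverse moments of all orders. Then $X(\tau)$ satisfies {\rm(H)}. Consequently, it satisfies {\rm(M)} and {\rm(S)}, and it has a smooth density.
\end{thm}

As in \cite{KS2}, we use a stochastic Taylor expansion on a short interval. Let $N$ be the largest weight in $\mc B$. Let $B^I$ be the iterated Stratonovich integrals over $[\tau-\delta,\tau]$, with $dB^0=dt$, and let $D_\delta$ be the Malliavin derivative restricted to this interval. Put $j=0$ under (A3). Under (A2), put $j=N$ and $\kappa=\frac12$. The proof of Theorem \ref{brackets} uses Lemmas \ref{taylor} and \ref{lie}.

\begin{lem}\label{taylor}
There are $\mc F_{\tau-\delta}$-measurable vectors $c_I$, bounded in every $L_q$ as $\delta\to0$, such that for all $k$ and $q$,
\[
\Big\|D_\delta^k\Big(X(\tau)-\sum_{\|I\|\le N}c_IB^I\Big)\Big\|_q=O\big(\delta^{(N+1)/2}+\delta^{k/2+j+\kappa}\big).
\]
For $\ell\in\mc B$, the vector $c_\ell=\sum\ell_Ic_I$ satisfies $\|c_\ell-U_\ell(\tau,X)\|_q=O(\delta^\kappa)$.
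\end{lem}

\begin{proof}
For a process $u$ on $[\tau-\delta,\tau]$, evaluate $D_\delta^ku(t)$ on $k$ independent white noises, independent of $B$. Let $[u]_k$ be the $L_q$-norm of the supremum in $t$ of the result. For $q\ge2$, it dominates $\|D_\delta^ku(t)\|_q$. The evaluated derivatives of $X$ solve the differentiated equations. By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{bdg}
\Big[\int u\,dB\Big]_k\le C\delta^{1/2}\big([u]_k+[u]_{k-1}\big),\qquad\Big[\int u\,dt\Big]_k\le\delta\,[u]_k,
\end{equation}
with $[u]_{-1}=0$. Induction on $k$ gives $[X]_k=O(\delta^{k/2})$ for every $q$. Indeed, the terms containing the $k$-th derivative of $X$ have bounded coefficients and are absorbed for small $\delta$. By the chain rule, the other terms are products of lower derivatives.

Under (A2), the functional It\^o formula reads $dU_I=\sum_{i=0}^dU_{iI}\circ dB^i$ along $X$. Iterating it gives the expansion with $c_I=U_I(\tau-\delta,X)$. The remainder is a finite sum of iterated It\^o integrals, of weight greater than $N$, of processes $U_J(t,X)$. So \eqref{bdg} gives both assertions.

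Under (A3), let $\bar X$ solve $d\bar X=\sigma^\delta(X,\bar X)\,dB$ with $\bar X(\tau-\delta)=X(\tau-\delta)$. Given $\mc F_{\tau-\delta}$, this equation is state-dependent and autonomous. The preceding argument applies to it and defines the $c_I$. By the chain rule, $[\mc E(\cdot,X)]_k=O(\delta^{k/2+\kappa})$, while $[b(\cdot,X)]_k$ and $[\bar X]_k$ are $O(\delta^{k/2})$. Furthermore,
\[
d(X-\bar X)=b\,dt+\big(\mc E+A\,(X-\bar X)\big)dB,
\]
where $A$ is the average of $\partial_y\sigma^\delta$ over the segment from $\bar X(t)$ to $X(t)$. This process is bounded, and $[A]_k=O(\delta^{k/2})$. The same induction now gives $[X-\bar X]_k=O(\delta^{k/2+\kappa})$, which proves the first assertion.

Finally, $c_\ell$ is a Lie bracket of the columns of $\sigma^\delta(X,\cdot)$ at $X(\tau-\delta)$. Apply (A3) at $t=\tau$ in the vertical directions. It shows that the corresponding derivatives of $\sigma^\delta$ are within $O(\delta^\kappa)$ of the vertical derivatives of $\sigma$ at $(\tau,X)$. This proves the second assertion.
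\end{proof}

We now work modulo words of weight greater than $N$. Let $\fL_k$ be the span of the brackets with exactly $k$ non-zero letters, and let $\fL=\fL_1\oplus\dots\oplus\fL_N$. By Chen's theorem (see \cite{Re}), the Stratonovich signature of $(t,B_t)$ on $[0,1]$ equals $\exp(e_0+L)$ with $L\in\fL$. For $\phi\in\fL_k^*$, the variable $\phi(L)$ is a Wiener polynomial of degree at most $k$, so $\sT_\phi=D^k\phi(L)$ is deterministic. The associated form on $H$ is $u\mapsto k!\,\phi(L(u))$, where $L(u)$ is computed with $\int_0^\cdot u$ in place of $B$.

\begin{lem}\label{lie}
For every $r$, there is $c>0$ such that $s_r(\sT_\phi)\ge c|\phi|$ for all $\phi\in\fL_k^*$.
\end{lem}

\begin{proof}
By compactness, it suffices to show that $s_r(\sT_\phi)>0$ for $\phi\ne0$. Divide $[0,1]$ into $a>2r$ equal intervals. The space $\fL$ is the Lie ideal generated by $e_1,\dots,e_d$. By the strong accessibility theorem \cite{SJ} and Sard's theorem, the signature over one interval, as a map into $\exp(e_0/a+\fL)$, is a submersion at some control. It remains so on a suitable finite-dimensional space $\mc U$ of controls. The points of the complexification $\mc U_\C$ at which it is not a submersion form a proper algebraic subset $\mc Z$.

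On $\mc U_\C^a$, the signature is the product of the $a$ partial signatures, and it is a submersion as soon as one factor is. Hence the critical set of $\phi\circ L$ lies in $\mc Z^a$ and has codimension at least $a$. For $k=1$, this shows that $\sT_\phi\ne0$.

Let $k\ge2$. The gradient of a form of rank at most $r$ vanishes on the common zero set of its $2r$ factors. Its critical set is therefore a cone of codimension at most $2r$. By upper semicontinuity of dimension, the same holds for limits of such forms. So the restriction of $\sT_\phi$ to $\mc U^a$ is not such a limit, and \eqref{sr} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{brackets}]
Fix $r$, and put $F=X(\tau)$ and $\Sigma_z=\sum_{k\le N}s_r(D^kF_z)$. We write $\mc R$ for random variables that do not depend on $z$ and are bounded in every $L_q$ as $\delta\to0$. Rescale the Brownian increments on $[\tau-\delta,\tau]$ to $[0,1]$. Then
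\[
\sum_{\|I\|\le N}(z,c_I)B^I=h(L),\qquad h(y)=\sum_{\|I\|\le N}\delta^{\|I\|/2}(z,c_I)\,\big(\exp(e_0+y)\big)_I.
\]
Let $\phi=(\phi_1,\dots,\phi_N)\in\fL^*$ be the differential of $h$ at $L$. The derivative of $\exp(e_0+y)$ in the direction of a bracket $\ell$ equals $\ell$ plus terms of higher weight. Hence
\begin{equation}\label{lead}
|\phi(\ell)-\delta^{\|\ell\|/2}(z,c_\ell)|\le\mc R\,\delta^{(\|\ell\|+1)/2}.
\end{equation}
By \eqref{chain}, $D_\delta^kh(L)$ equals $\sT_{\phi_k}+\sum_{k'>k}\phi_{k'}(D^kL)$ up to a tensor of bounded rank. Lemmas \ref{taylor} and \ref{lie}, together with \eqref{sr}, give
\[
|\phi_k|\le\mc R\Big(\Sigma_z+\sum_{k'>k}|\phi_{k'}|+\delta^{(N+1)/2}+\delta^{k/2+j+\kappa}\Big).
\]
By downward induction on $k$, the sum over $k'$ can be dropped.

A bracket $\ell\in\mc B\cap\fL_k$ has weight at most $\min(N,k+2j)$. So \eqref{lead} and Lemma \ref{taylor} yield $|(z,U_\ell(\tau,X))|\le\mc R(\delta^{-N/2}\Sigma_z+\delta^\kappa)$. Summing over $\mc B$ and minimizing over $z$, we get
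\[
\vartheta\le\mc R\big(\delta^{-N/2}\Theta_{N,r}+\delta^\kappa\big).
\]
Therefore $\PP(\Theta_{N,r}\le\delta^{N/2+\kappa})\le\PP(\vartheta\le2\mc R\delta^\kappa)=O(\delta^q)$ for every $q$. This is (H).
\end{proof}

\subsection{An example satisfying (H) but no bracket condition}
Let $d=1$, $n=2$, $x_0=0$, $g(y)=\sqrt{1+y^2}$, and
\[
dX_1=dB,\qquad dX_2=g\Big(\int_0^tK(t,s)X_1(s)\,ds\Big)dt.
\]
Suppose $K$ is smooth and vanishes near the diagonal. Then $V_1$ annihilates all the integrals $\int_0^t\partial_t^iK(t,s)x_1(s)\,ds$. So the second component of $U_\ell$ vanishes identically for every bracket $\ell$.

Suppose also that the functions $k_t(u)=\mathbf 1_{u\le t}\int_u^tK(t,s)\,ds$, $t\le\tau$, span an infinite-dimensional space. As operators on $H$,
\[
D^2X_2(\tau)\ \ge\ \min_{t\le\tau}g''(I_1(k_t))\int_0^\tau k_t\otimes k_t\,dt.
\]
A tensor of order two and rank at most $r$ is an operator whose range has dimension at most $2r$. Hence $s_r(D^2X_2(\tau))\ge c_r\min_tg''(I_1(k_t))$ with $c_r>0$, and the right-hand side has all inverse moments. Moreover, $D^2X_1(\tau)=0$ and $|D(z,X(\tau))|\ge|z_1|\sqrt\tau-C|z_2|$. So (H) holds with $N=2$, and $X(\tau)$ has a smooth density.

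\subsection{A note on SDEs with additive noise}
Let $\sigma$ be constant. Then $X(\tau)=\Phi(B)$, where $\Phi$ is smooth in the supremum norm, and (H) has a deterministic pointwise form. Let $E$ be the space of continuous paths starting at $0$ for which
\[
\|u\|_E^8=\int_0^T\!\!\int_0^T\frac{|u(t)-u(s)|^8}{|t-s|^3}\,ds\,dt<\infty.
\]
It is the support of Wiener measure on it, and it is embedded in $C^{1/8}$. The function $\|u\|_E^8$ is a continuous polynomial. We identify $H$ with the Cameron--Martin space. Continuous multilinear forms on $E$ then restrict continuously to Hilbert--Schmidt tensors over $H$.

\begin{thm}\label{stable}
Let $w\in E$ and $N\ge1$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $z\ne0$, there is $k\in\{1,\dots,N\}$ such that $s_r(D^k\Phi_z(w))>0$ for all $r$.
\item[(ii)] For every $l$, there are $\eta>0$ and a neighborhood $\mc O$ of $w$ with the following property. Let $\Psi\in C_b^\infty(E,\R^n)$ have $C^N$-norm at most $\eta$, and let $G\in\D^\infty$ vanish outside $\mc O$. Then the image of $G\cdot\PP$ under $\Phi+\Psi$ has a density of class $C^l$.
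\end{itemize}
\end{thm}

\begin{proof}
Fix a smooth $\chi:\R_+\to[0,1]$ that equals one on $[0,\frac12]$ and vanishes on $[1,\infty)$.

Assume (i). Take $r$ from Proposition \ref{norris}, with $\theta=\frac12$ and $p>16(l+n)$. By continuity and the compactness of the sphere, there are $c,\eta>0$ and $\mc O$ such that $F=\Phi+\Psi$ satisfies $\Theta_{N,r}\ge c$ on $\mc O$. Hence $\PP(\mc O\cap\{\lambda_F\le\eps\})\le\eps^p$ for small $\eps$. For a unit vector $z$ and large $t$, put $\eps=t^{-1/8}$ and $G'=G\chi(|DF_z|^2/\eps^2)$. Then $\E|G'|=O(\eps^{p/2})$. In $\E[e^{itF_z}(G-G')]$, each integration by parts along $DF_z$ gains a factor $O(t^{-1}\eps^{-4})$. So $\E[e^{itF_z}G]=O(t^{-p/16})$ uniformly in $z$, which gives (ii).

Suppose (i) fails. Then there are a unit vector $z$ and $r\ge1$ with $s_r(D^k\Phi_z(w))=0$ for $1\le k\le N$. Let $P_0(u)$ be the Taylor polynomial of degree $N$ of $\Phi_z(w+u)-\Phi_z(w)$. Let $\Pi$ be the linear interpolation on a fine dyadic grid, which is an orthogonal projection in $H$. As the grid is refined, $P_0\circ\Pi\to P_0$ in the norm of polynomials on $E$. This is because $P_0$ is continuous in the supremum norm and $E\subset C^{1/8}$. By \eqref{sr}, $P_0$ is therefore a limit of polynomials
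\[
P(u)=\sum_{i=1}^{Nr}\big(A_i(\Pi u)+a\zeta_i(u)\big)\big(A_i'(\Pi u)+a\zeta_i'(u)\big).
\]
Here $A_i(0)=A_i'(0)=0$, the number $a>0$ is small, and $\zeta_i,\zeta_i'$ are distinct L\'evy--Ciesielski coefficients of levels finer than the grid. Given a small $\rho$, choose $P$ within $\rho^{N+1}$ of $P_0$, and set
\begin{gather*}
\Psi(w+u)=\chi(\|u\|_E^8/\rho^8)\,\big(P(u)+\Phi_z(w)-\Phi_z(w+u)\big)\,z,\\
G(w+u)=\chi(2\|u\|_E^8/\rho^8).
\end{gather*}
The $C^N$-norm of $\Psi$ is $O(\rho)$, and $(\Phi+\Psi)_z=\Phi_z(w)+P(u)$ on the support of $G$.

Condition on all the L\'evy--Ciesielski coefficients of $B$ other than $\zeta_i,\zeta_i'$. In the remaining $2Nr$ Gaussian variables, $P$ is a non-degenerate quadratic with signature zero and critical value zero. Its critical point lies in $\{G>0\}$ with positive probability. By stationary phase and dominated convergence, $t^{Nr}|\E[e^{it(\Phi+\Psi)_z}G]|$ has a positive limit as $t\to\infty$. The image measure has compact support, so it has no density of class $C^{Nr+1}$. Since $\rho$ is arbitrary, (ii) fails for $l=Nr+1$.
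\end{proof}

\end{document}
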